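# A short proof of the Krylov–Röckner theorem with Hölder dependence on the initial point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of strong existence, pathwise uniqueness and Hölder dependence on the initial point for $dX=b(t,X)\,dt+dW$, where $b\in L^q_tL^p_x$ and $d/p+2/q<1$. One integration by parts against the heat kernel bounds the Jacobian of the flow of a smooth drift. The variation of constants formula for ODEs then gives both existence and uniqueness. The proof uses no parabolic regularity theory, Zvonkin transformation, Girsanov theorem, Yamada–Watanabe theorem or compactness argument.

## 1. Introduction

Let $W$ be a $d$-dimensional Brownian motion with respect to a filtration $(\mathcal F_t)$ satisfying the usual conditions. Put $Q=[0,T]\times\mathbb R^d$, and for a Borel function $f$ on $Q$ write
$$\|f\|=\Big(\int_0^T\|f(t,\cdot)\|_{L^p(\mathbb R^d)}^q\,dt\Big)^{1/q}.$$
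A *solution* of
$$X_t=x+\int_0^t b(s,X_s)\,ds+W_t,\qquad t\in[0,T],\tag{1}$$
is a continuous adapted process for which, almost surely, the integral converges absolutely and (1) holds. It is *strong* if it is adapted to the augmented filtration of $W$.

**Theorem.** *Let $p,q\in(1,\infty)$ satisfy $d/p+2/q<1$, with $p\ge2$ if $d=1$. Let $b:Q\to\mathbb R^d$ be Borel with $\|b\|<\infty$.*

*(i) Two solutions of (1) with the same $x$ and $W$ are indistinguishable.*

*(ii) For every $x$ there is a strong solution $X^x$, and*
$$\int_0^T|b(s,X^x_s)|^2\,ds<\infty\quad\text{a.s.}\tag{2}$$

*(iii) The field $(t,x)\mapsto X^x_t$ has a continuous modification which, for every $\alpha<1$, is $\alpha$-Hölder in $x$ on bounded sets, uniformly in $t\in[0,T]$.*

This is the main theorem of Fedrizzi and Flandoli [FF11], with one strengthening: they prove (i) only among solutions satisfying (2).

The condition $p\ge2$ is automatic for $d\ge2$. For $d=1$ it is missing from the statement in [FF11], although their appendix uses it. It cannot be dropped. Section 5 shows that for $d=1$ and $p<2$ there may be no solution satisfying (2), and that strong existence and uniqueness still hold once (2) is omitted.

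### Earlier proofs

Existence and uniqueness are due to Krylov and Röckner [KR], following Zvonkin [Zv] and Veretennikov [Ve]. Part (iii) is due to [FF11]. Uniqueness without (2) is also known, since Anzeletti, Lê and Ling [ALL] prove path-by-path uniqueness. There are three main approaches.

1. **Transforming the equation** [FF11, FF13, Zh, XXZZ, vdL]. One removes the drift using the solution of a parabolic equation. To my knowledge this has been the shortest route. It rests on mixed-norm maximal regularity [Kr01] and on an Itô formula for Sobolev functions.

2. **Expanding the Jacobian in iterated integrals**, following Davie [Da]. See [MNP] for bounded drift, Rezakhanlou [Re] for the present class, and Röckner and Zhao [RZ] for critical drift.

3. **Energy estimates.** Beck, Flandoli, Gubinelli and Maurelli [BFGM] observed that moments of derivatives solve a closed parabolic system, and estimated them in norms integrated over $x$. Krylov [Kr26] proves such estimates for Morrey coefficients. Luo and Zhao [LZ] recently used them to simplify [RZ]. These works cover critical drifts, which the present paper does not.

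### What is new

The contribution is the proof, which has two steps.

First, we take a moment system as in [BFGM], but weight its energy identity by the *heat kernel*. The resulting inequality is pointwise and closes by itself in the supremum norm. It gives the Jacobian bound and the occupation bound at once (Proposition 1). Both bounds were known, with much longer proofs.

Second, we compare an *arbitrary* solution with a *smooth* flow by the Alekseev–Gröbner formula [Al] (Lemma 2). This shows that smooth approximations are Cauchy. It also gives uniqueness with no estimate on the law of the unknown solution. The idea of following a solution along a flow also underlies Shaposhnikov's argument [Sh] and the duality method of [BFGM].

| | Transformation [FF11] | Energy method [LZ] | This paper |
|---|---|---|---|
| Analytic input | maximal regularity and a gradient bound | estimates for the moment system and for the Kolmogorov equation | Proposition 1 |
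| Existence | Khasminskii, Girsanov, Yamada–Watanabe | Malliavin derivatives, compactness on Wiener space | Lemma 2 |
| Uniqueness | Itô formula for Sobolev functions, exponential weights | uniqueness in law, Cherny's theorem | Lemma 2 |

Besides basic measure theory, the proof of the Theorem uses only the classical Itô formula, differentiability of ODE flows, and Kolmogorov's continuity criterion.

## 2. The estimate for smooth drifts

Call a function on $Q$ *smooth* if it is the restriction of a function in $C_c^\infty(\mathbb R^{1+d})$. Matrices carry the Euclidean inner product $\langle\cdot,\cdot\rangle$ and its norm, so that $|AB|\le|A||B|$. Constants $C$ depend only on $d,p,q,T$ and on the parameters $m,R$ below.

Let $g_r$ be the density of $W_r$, and let $\varepsilon=\frac12(1-\frac dp-\frac2q)>0$. By scaling,
$$\|g_r\|_{L^{(p/2)'}}=Cr^{-d/p},\qquad\|\nabla g_r\|_{L^{p'}}=Cr^{-1/2-d/(2p)},$$
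where primes denote conjugate exponents. Write $g=g_{r-s}(y-x)$. Hölder's inequality in $y$ and then in $r$ gives, for every Borel $F=F(r,y)\ge0$,
$$\int_s^t\!\!\int F^2g\,dy\,dr\le C(t-s)^{2\varepsilon}\|F\|^2,\qquad
\int_s^t\!\!\int F|\nabla g|\,dy\,dr\le C(t-s)^{\varepsilon}\|F\|.\tag{3}$$

Let $a$ be a smooth vector field. For each Brownian path, let $\psi_{s,t}$ be the flow of the ODE $\dot z=a(t,z+W_t)$. Then $\phi_{s,t}(x)=\psi_{s,t}(x-W_s)+W_t$ solves
$$\phi_{s,t}(x)=x+\int_s^ta(r,\phi_{s,r}(x))\,dr+W_t-W_s.$$
The map $\phi_{s,t}$ depends only on the increments of $W$ on $[s,t]$, so it is independent of $\mathcal F_s$. Its Jacobian matrix $J_{s,t}=\nabla\phi_{s,t}$ satisfies
$$\partial_tJ_{s,t}=\nabla a(t,\phi_{s,t})\,J_{s,t},\qquad J_{s,s}=I.$$

**Proposition 1.** *Let $a$ and $f$ be smooth with $\|a\|,\|f\|\le R$, and let $m\ge0$ be an even integer. Then for all $0\le s\le t\le T$ and all $x$,*
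$$E\Big[|J_{s,t}(x)|^m\exp\int_s^t|f(r,\phi_{s,r}(x))|^2\,dr\Big]\le C.$$

**Proof.** *Step 1: the Feynman–Kac equation.* Fix $t$ and put
$$Z_{s,t}(x)=J_{s,t}(x)^{\otimes m}\exp\int_s^t|f(r,\phi_{s,r}(x))|^2\,dr,\qquad U(s,x)=E\,Z_{s,t}(x).$$
Here $J^{\otimes m}$ is the Kronecker power, with $J^{\otimes0}=1$. Its entries include the $m$th power of every entry of $J$. Since $m$ is even, it suffices to bound $|U|$.

By the product rule, $\partial_tZ_{s,t}=V(t,\phi_{s,t})Z_{s,t}$, where
$$V=|f|^2I+\sum_{k=1}^m I^{\otimes(k-1)}\otimes\nabla a\otimes I^{\otimes(m-k)}=|f|^2I+\sum_{j=1}^d\partial_jA_j.$$
The matrix $A_j$ is the sum over $k$ with $\nabla a$ replaced by $ae_j^{\top}$. All we need about it is that it is smooth and $|A_j|\le C|a|$.

The function $U$ is $C^{1,2}$, is bounded together with these derivatives, and satisfies
$$\partial_sU+\tfrac12\Delta U+(a\cdot\nabla)U+UV=0,\qquad U(t,\cdot)=I.\tag{4}$$
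We recall the standard verification. By Gronwall's lemma, $Z$ and its $x$-derivatives are bounded by nonrandom constants, which depend on derivatives of $a$ and $f$. Hence $U$ and its $x$-derivatives are bounded and continuous. The flow property and independence give
$$U(s,x)=E\big[U(r,\phi_{s,r}(x))\,Z_{s,r}(x)\big],\qquad s\le r\le t.$$
Apply Itô's formula to $\theta\mapsto U(r,\phi_{s,\theta}(x))Z_{s,\theta}(x)$ on $[s,r]$ and take expectations. Dividing by $r-s$ and letting $r-s\to0$ gives (4).

*Step 2: the energy inequality.* Let $F=|a|+|f|+\sum_j|A_j|$, so that $\|F\|\le C$. Take an interval $[t_0,t_1]\subset[0,t]$ of length at most $h$, and set
$$M=\sup_{[t_0,t_1]\times\mathbb R^d}|U|<\infty,\qquad M_1=\sup_{\mathbb R^d}|U(t_1,\cdot)|.$$
Fix $s\in[t_0,t_1]$ and $x\in\mathbb R^d$. Write $g=g_{r-s}(y-x)$, and let $\iint$ denote integration over $(r,y)\in(s,t_1)\times\mathbb R^d$. Itô's formula for $|U(r,x+W_r-W_s)|^2$, together with (4), gives
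$$|U(s,x)|^2+\iint|\nabla U|^2g\le M_1^2+2\iint\big\langle U,(a\cdot\nabla)U+UV\big\rangle\,g.\tag{5}$$
Derivatives of $a$ enter only through the terms $\partial_jA_j$ in $V$. We remove them by integrating by parts in $y$:
$$\int\langle U,U\partial_jA_j\rangle\,g
=-\int\big(\langle\partial_jU,UA_j\rangle+\langle U,(\partial_jU)A_j\rangle\big)\,g-\int\langle U,UA_j\rangle\,\partial_jg.$$
The last term of (5) is therefore at most
$$\iint\big(4MF|\nabla U|\,g+2M^2F^2g+2M^2F|\nabla g|\big).$$
Now use $4MF|\nabla U|\le|\nabla U|^2+4M^2F^2$ and cancel the finite term $\iint|\nabla U|^2g$. By (3),
$$|U(s,x)|^2\le M_1^2+M^2\iint\big(6F^2g+2F|\nabla g|\big)\le M_1^2+C(h^{2\varepsilon}+h^{\varepsilon})M^2.$$
Choose $h$ so that $C(h^{2\varepsilon}+h^\varepsilon)\le\frac12$. Taking the supremum over $(s,x)$ gives $M^2\le2M_1^2$. Iterating backwards from $U(t,\cdot)=I$, we obtain $|U|^2\le2^{\lceil T/h\rceil}d^m$. ∎

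We use two special cases. For the first, take $f=0$. For the second, take $m=0$, replace $f$ by $f/\|f\|$, and use $z^k\le k!\,e^z$. Thus, if $a$ is smooth with $\|a\|\le R$, then for every integer $m\ge1$ and every smooth $f$,
$$E|J_{s,t}(x)|^m\le C,\tag{6}$$
$$E\Big(\int_0^T|f(r,\phi_{0,r}(x))|^2\,dr\Big)^m\le C\|f\|^{2m}.\tag{7}$$

## 3. Comparison and approximation

**Lemma 2.** *Let $a$ be smooth with $\|a\|\le R$, and let $\phi$ be its flow. Let $Y$ be a solution of (1) with an arbitrary Borel drift $b$. Then for every $t\le T$ and every stopping time $\tau\le T$,*
$$E\big[|Y_t-\phi_{0,t}(x)|\,1_{\{t\le\tau\}}\big]\le C\,E\int_0^\tau|b-a|(s,Y_s)\,ds.$$

**Proof.** Fix a path. The ODE flow $\psi_{s,t}(z)$ is $C^1$ in $(s,z)$, with
$$\partial_s\psi_{s,t}(z)=-\nabla\psi_{s,t}(z)\,a(s,z+W_s).$$
The path $Y-W$ is absolutely continuous with derivative $b(s,Y_s)$. Differentiating $s\mapsto\psi_{s,t}(Y_s-W_s)$ and integrating over $[0,t]$ gives the Alekseev–Gröbner formula
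$$Y_t-\phi_{0,t}(x)=\int_0^tJ_{s,t}(Y_s)\,(b-a)(s,Y_s)\,ds.$$
Consequently
$$|Y_t-\phi_{0,t}(x)|\,1_{\{t\le\tau\}}\le\int_0^t|J_{s,t}(Y_s)|\;|b-a|(s,Y_s)\,1_{\{s\le\tau\}}\,ds.$$
Both $Y_s$ and $1_{\{s\le\tau\}}$ are $\mathcal F_s$-measurable, while the field $J_{s,t}(\cdot)$ is independent of $\mathcal F_s$. By (6), $E[\,|J_{s,t}(Y_s)|\mid\mathcal F_s]\le C$. Taking expectations proves the lemma. ∎

**Lemma 3.** *Let $\mu$ be a finite Borel measure on $Q$, and let $f$ be Borel with $\|f\|+\int|f|\,d\mu<\infty$. Then there are smooth $f_n$ with $\|f_n-f\|+\int|f_n-f|\,d\mu\to0$.*

**Proof.** Since $p,q<\infty$, dominated convergence applies to both terms. So we may assume that $f$ is bounded and has bounded support. Smooth functions are dense in $L^1(\mu+dt\,dx)$, so there are smooth $f_n$ converging to $f$ almost everywhere for $\mu+dt\,dx$. Compose them with a bounded $C^\infty$ map equal to the identity on a ball containing the range of $f$, and multiply by a fixed cutoff equal to $1$ on the support of $f$. Dominated convergence now gives the claim. ∎

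## 4. Proof of the Theorem

### (i) Uniqueness

Let $Y^1,Y^2$ be two solutions starting from $x$. For $N\ge1$ define
$$\tau_N=T\wedge\inf\Big\{t:\sum_{i=1}^2\int_0^t|b(s,Y^i_s)|\,ds\ge N\Big\},\qquad
\mu(A)=\sum_{i=1}^2E\int_0^{\tau_N}1_A(s,Y^i_s)\,ds.$$
The measure $\mu$ is finite and $\int|b|\,d\mu\le N$. By Lemma 3 there are smooth $a_n$ with $\|a_n\|\le\|b\|+1$ and $\int|b-a_n|\,d\mu\to0$. Comparing both solutions with the flow of $a_n$ by Lemma 2, we get
$$E\big[|Y^1_t-Y^2_t|\,1_{\{t\le\tau_N\}}\big]\le C\int|b-a_n|\,d\mu\longrightarrow0.$$
Almost surely $\tau_N=T$ for large $N$. Hence $Y^1_t=Y^2_t$ a.s. for each $t$, and continuity of paths gives (i).

### (ii) Existence

Take smooth $b_n$ with $\|b_n-b\|\to0$. Let $X^n$ be the solution with drift $b_n$ starting from $x$. By Lemma 2 with $\tau=T$, the Cauchy–Schwarz inequality and (7),
$$\sup_{t\le T}E|X^k_t-X^n_t|\le C\,E\int_0^T|b_k-b_n|(s,X^k_s)\,ds\le C\|b_k-b_n\|.$$
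So $X^n$ converges in $L^1([0,T]\times\Omega)$ to a process $\xi$ that is progressively measurable for the augmented filtration of $W$.

For smooth $f$, estimate (7) passes to the limit:
$$E\int_0^T|f(s,\xi_s)|^2\,ds\le C\|f\|^2.\tag{8}$$
Lemma 3, applied with $\mu(A)=E\int_0^T1_A(s,\xi_s)\,ds$, and Fatou's lemma extend (8) to bounded Borel $f$. Monotone convergence extends it to all Borel $f$. In particular, we can define the continuous process
$$X_t=x+\int_0^tb(s,\xi_s)\,ds+W_t.$$
For any $k$, insert $b_k(s,X^n_s)$ and $b_k(s,\xi_s)$ and use (7) and (8):
$$E\int_0^T|b_n(s,X^n_s)-b(s,\xi_s)|\,ds\le C\|b_n-b_k\|+\sup|\nabla b_k|\;E\int_0^T|X^n_s-\xi_s|\,ds+C\|b_k-b\|.$$
Letting $n\to\infty$ and then $k\to\infty$ shows that the left side tends to zero. Therefore $E\sup_t|X^n_t-X_t|\to0$, and $X=\xi$ almost everywhere on $[0,T]\times\Omega$. Thus $X^x:=X$ is a strong solution, and (8) with $f=b$ gives (2).

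### (iii) Continuity

Write $X^{n,x}$ for the approximations above and $J^n$ for their Jacobians. For $s\le t$,
$$|X^{n,x}_t-X^{n,y}_t|\le|x-y|\int_0^1|J^n_{0,t}(y+\theta(x-y))|\,d\theta,$$
$$|X^{n,y}_t-X^{n,y}_s|\le|W_t-W_s|+(t-s)^{1/2}\Big(\int_0^T|b_n(r,X^{n,y}_r)|^2\,dr\Big)^{1/2}.$$
By (6), (7) and Fatou's lemma, for every even $m\ge2$,
$$E|X^x_t-X^y_s|^m\le C\big(|x-y|^m+|t-s|^{m/2}\big).\tag{9}$$
Kolmogorov's criterion [Ku, Theorem 1.4.1] states that a field satisfying (9) with $m>d+2$ has a continuous modification. On bounded sets, this modification obeys
$$|X^x_t-X^y_s|\le K(\omega)\big(|x-y|^\alpha+|t-s|^{\alpha/2}\big)$$
for each $0<\alpha<1-(d+2)/m$, with $K$ finite a.s. Continuous modifications are indistinguishable and $m$ is arbitrary, so (iii) follows. The Theorem is proved. ∎

## 5. The range $d=1$, $p<2$

This section is not needed for the Theorem. It treats the remaining exponents allowed by the wording of [FF11].

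**Proposition 4.** *Let $d=1$, $1<p<2$, $q\in(1,\infty)$ and $1/p+2/q<1$.*

*(a) There is a drift $b$ with $\|b\|<\infty$ for which no solution starting from $0$ satisfies (2).*

*(b) For every Borel $b$ with $\|b\|<\infty$ and every $x$, equation (1) has a strong solution, and pathwise uniqueness holds.*

**Proof.** (a) Take $b(y)=-\operatorname{sgn}(y)|y|^{-1/2}1_{\{0<|y|\le1\}}$, which belongs to $L^p(\mathbb R)$. Suppose that a solution $X$ starting from $0$ satisfies (2). Let $L^y_t$ be its local time, chosen right-continuous in $y$ [RY, Chapter VI, §1]. The occupation formula gives
$$\int_0^1y^{-1}L^y_T\,dy\le\int_0^Tb(X_s)^2\,ds<\infty,$$
which forces $L^0_T=0$. Tanaka's formula, with $\operatorname{sgn}0=-1$, then reads
$$|X_t|=B_t-\int_0^t|b(X_s)|\,ds,\qquad B_t=\int_0^t\operatorname{sgn}(X_s)\,dW_s.$$
So the Brownian motion $B$ is almost surely nonnegative on $[0,T]$, which is impossible.

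(b) It suffices to prove, for smooth $a,f$ with $\|a\|\le R$, that
$$E|J_{s,t}(x)|\le C,\qquad E\int_0^T|f(r,\phi_{0,r}(x))|\,dr\le C\|f\|.\tag{10}$$
Indeed, Lemma 2 and the proofs of uniqueness and existence then apply, with first powers in place of squares in (8).

Let $w$ be a $C^{1,2}$ function, bounded together with these derivatives, that solves
$$\partial_sw+\tfrac12w''+(aw+f)'=0\quad\text{on }[0,t]\times\mathbb R.$$
In the notation of Step 2 of Proposition 1, Itô's formula and integration by parts give
$$w(s,x)=E\,w(t_1,x+W_{t_1}-W_s)-\iint(aw+f)\,\partial_yg.$$
The second inequality in (3) does not require $p\ge2$. Absorbing the term $aw$ on short intervals and iterating as before, we obtain
$$\sup|w|\le C\big(\sup|w(t,\cdot)|+\|f\|\big).\tag{11}$$

In dimension one $J>0$, and $w=EJ_{s,t}(x)$ solves this equation with $f=0$. This is (4) with $m=1$, whose derivation did not use that $m$ is even. So (11) gives the first bound in (10).

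Similarly, $v(s,x)=E\int_s^Tf(r,\phi_{s,r}(x))\,dr$ solves $\partial_sv+\frac12v''+av'+f=0$ with $v(T,\cdot)=0$. Applying (11) to $w=v'$ gives $|v'|\le C\|f\|$. Since $\|g_r\|_{L^{p'}}=Cr^{-1/(2p)}$, Hölder's inequality yields
$$|v(0,x)|=\Big|\int_0^T\!\!\int(av'+f)(r,y)\,g_r(y-x)\,dy\,dr\Big|\le C\|f\|.$$
Applying this to mollifications of $|f|$ and passing to the limit gives the second bound in (10). ∎

## References

[Al] V. M. Alekseev, An estimate for the perturbations of the solutions of ordinary differential equations, *Vestnik Moskov. Univ. Ser. I Mat. Meh.* (1961), no. 2, 28–36.

[ALL] L. Anzeletti, K. Lê, C. Ling, Path-by-path uniqueness for stochastic differential equations under Krylov–Röckner condition, arXiv:2304.06802.

[BFGM] L. Beck, F. Flandoli, M. Gubinelli, M. Maurelli, Stochastic ODEs and stochastic linear PDEs with critical drift: regularity, duality and uniqueness, *Electron. J. Probab.* 24 (2019); arXiv:1401.1530.

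[Da] A. M. Davie, Uniqueness of solutions of stochastic differential equations, *Int. Math. Res. Not.* (2007).

[FF11] E. Fedrizzi, F. Flandoli, Pathwise uniqueness and continuous dependence for SDEs with nonregular drift, *Stochastics* 83 (2011), 241–257; arXiv:1004.3485.

[FF13] E. Fedrizzi, F. Flandoli, Hölder flow and differentiability for SDEs with nonregular drift, *Stoch. Anal. Appl.* 31 (2013), 708–736.

[Kr01] N. V. Krylov, The heat equation in $L_q((0,T),L_p)$-spaces with weights, *SIAM J. Math. Anal.* 32 (2001), 1117–1141.

[Kr26] N. V. Krylov, On the parabolic Adams theorem and its applications to diffusion processes, arXiv:2602.08130.

[KR] N. V. Krylov, M. Röckner, Strong solutions of stochastic equations with singular time dependent drift, *Probab. Theory Related Fields* 131 (2005), 154–196.

[Ku] H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge University Press, 1990.

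[LZ] D. Luo, G. Zhao, Strong solvability and its failure for critical SDEs, arXiv:2610.41128.

[MNP] S.-E. A. Mohammed, T. K. Nilssen, F. N. Proske, Sobolev differentiable stochastic flows for SDEs with singular coefficients: applications to the transport equation, *Ann. Probab.* 43 (2015); arXiv:1204.3867.

[Re] F. Rezakhanlou, Regular flows for diffusions with rough drifts, arXiv:1405.5856.

[RY] D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.

[RZ] M. Röckner, G. Zhao, SDEs with critical time dependent drifts: strong solutions, arXiv:2103.05803.

[Sh] A. V. Shaposhnikov, Some remarks on Davie's uniqueness theorem, *Proc. Edinb. Math. Soc.* 59 (2016), 1019–1035.

[vdL] K. von der Lühe, Pathwise uniqueness for SDEs with singular drift and nonconstant diffusion: a simple proof, arXiv:1808.10359.

[Ve] A. Yu. Veretennikov, On strong solutions and explicit formulas for solutions of stochastic integral equations, *Math. USSR Sb.* 39 (1981), 387–403.

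[XXZZ] P. Xia, L. Xie, X. Zhang, G. Zhao, $L^q(L^p)$-theory of stochastic differential equations, *Stochastic Process. Appl.* 130 (2020); arXiv:1908.01255.

[Zh] X. Zhang, Stochastic homeomorphism flows of SDEs with singular drifts and Sobolev diffusion coefficients, *Electron. J. Probab.* 16 (2011), 1096–1116.

[Zv] A. K. Zvonkin, A transformation of the phase space of a diffusion process that removes the drift, *Math. USSR Sb.* 22 (1974), 129–149.
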